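\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_{\eps}}
\newcommand{\hX}{\hat X}
\newcommand{\hY}{\hat Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Viscosity and weak solutions for H\"ormander vector fields]
{Equivalence of viscosity and weak solutions for the $p$-Laplacian of
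H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth H\"ormander system of vector fields and every $1<p<\infty$, we
prove that the locally bounded viscosity supersolutions of the subelliptic
$p$-Laplace equation are exactly its regularized weak supersolutions. No group
structure and no restriction on the step is needed. We deduce a comparison
principle for semicontinuous viscosity solutions and a Rad\'o-type theorem on
the removability of the characteristic set.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be smooth vector fields on an open set $\Omega\subset\R^n$
that satisfy H\"ormander's condition, and write $Xu=(X_1u,\dots,X_mu)$. This
paper concerns the \textit{subelliptic $p$-Laplace equation}
\begin{equation}\label{eq:main}
-\Delta_{X,p}u:=-\sum_{i=1}^m\dv\big(|Xu|^{p-2}(X_iu)\,X_i\big)=0,
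\qquad 1<p<\infty .
\end{equation}
Its regularity theory and potential theory are developed for weak solutions
\cite{CDG93,TW02}, whereas mean value formulas and tug-of-war games lead to
viscosity solutions \cite{AKPW20,LMR20}.

Our aim is to show that the two notions agree. It is known that weak solutions
are viscosity solutions \cite{CGPV23}. To the best of our knowledge, the
converse has been open for general vector fields, and it meets two obstacles.
First, there are no translations that preserve the equation, so the usual
inf-convolution of a supersolution is not a supersolution. Second, for $p<2$
the equation is singular on the \textit{characteristic set} $\{Xu=0\}$, where
the viscosity definition gives no information although the full gradient $Du$
may be large. The second obstacle grows as $p$ decreases and the step
increases. For instance, $u=x_3$ solves \eqref{eq:main} for the Martinet fields
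$X_1=\partial_1$, $X_2=\partial_2+x_1^2\partial_3$, and the ellipticity
$|Xu|^{p-2}=|x_1|^{2p-4}$ is not even locally integrable when $p\le 3/2$.

The main result is Theorem \ref{thm:equivalence}. For all $1<p<\infty$ and all
H\"ormander systems, a locally bounded function is a viscosity supersolution if
and only if it is a weak supersolution that equals its essential lower limit at
every point. Consequently viscosity solutions are H\"older continuous, and
semicontinuous sub- and supersolutions obey the comparison principle. We also
show that for $p\ne2$ both the characteristic set and a level set are removable
for solutions with a continuous horizontal gradient.

To overcome the first obstacle we make the kernel of the inf-convolution an
independent variable. The kernel ranges over polynomials of a high degree $s$,
and the vector fields are lifted so that they transport it up to a Taylor
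remainder. In Lemma \ref{lem:pointwise} we see that the resulting
inf-convolution $\ue$ satisfies the lifted equation with an error in the
principal part that is an arbitrarily high power of $\eps$. We can therefore
afford to lose any fixed power of $\eps$ later on.

For the second obstacle we solve a regularized obstacle problem below $\ue$.
Its solution has second derivatives, and it is a supersolution up to a
non-negative function $\mu$ that lives on the contact set. We split the
characteristic part of the contact set according to the shortest bracket along
which the derivative is not small. On each part a Hardy-type inequality replaces
the missing integrability of $|Xu|^{p-2}$ and shows that $\mu$ has little mass.
By H\"ormander's condition, the remaining points are those where $Du_\eps$ is
small, and there the flatness of the kernel takes over. This is done in Lemmas
\ref{lem:second} and \ref{lem:char}. We then let $\eps\to0$.

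In Euclidean space the equivalence is due to Juutinen, Lindqvist and Manfredi
\cite{JLM01}; linear equations were studied by Ishii \cite{Ish95}. Julin and
Juutinen \cite{JJ12} found a direct proof by inf-convolution, and the flat
kernel $|z|^q$ comes from their work. Siltakoski \cite{Sil18} treated an
$x$-dependent equation by using the theorem of sums to find the inequality
satisfied by the inf-convolution. We use that device in Lemma
\ref{lem:pointwise}. Our lifting is a form of the classical prolongation of
vector fields to jets, and is close in spirit to \cite{RS76}.

In the subelliptic setting, Bieske considered the Heisenberg group \cite{Bie06}
and Carnot groups \cite{Bie12}. For a nonlocal equation on the Heisenberg group
see \cite{MT26}. These works rely on the group law, as do the convolutions of
Wang \cite{Wan03}. The preprint \cite{NM26} states a comparison principle for
continuous viscosity solutions of non-divergence equations built on H\"ormander
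fields. For divergence-free fields it would give the continuous case of our
theorem. However, its regularization rests on a bound for the Euclidean Hessian
of the square of a smoothed Carnot--Carath\'eodory distance. Such a bound fails
in the Heisenberg group, where that function is comparable to $|t|$ on the
vertical axis. We do not use this result.

Section 2 collects facts about vector fields, and Section 3 defines the two
kinds of solutions. The easy implication is recalled in Section 4 and the
converse is proved in Section 5. Section 6 is devoted to removability.

\section{H\"ormander vector fields and Sobolev spaces}

Let $\mathcal Y_1$ consist of $X_1,\dots,X_m$, and let $\mathcal Y_{j+1}$
consist of the brackets $[X_k,Y]$ with $1\le k\le m$ and $Y\in\mathcal Y_j$.
\textit{H\"ormander's condition}, which we assume throughout, says that the
fields in $\bigcup_j\mathcal Y_j$ span $\R^n$ at every point of $\Omega$.

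The space $W^{1,p}_{X,loc}(\Omega)$ consists of the functions
$u\in L^p_{loc}(\Omega)$ whose distributional derivatives $X_iu$ are in
$L^p_{loc}(\Omega)$. By Friedrichs' lemma the mollifications of $u$ converge in
this space, see \cite{GN96}. Hence the usual rules for truncations hold. If $u$
and $Xu$ are continuous, the mollifications and their derivatives along the
$X_i$ converge locally uniformly.

The Poincar\'e inequality \cite{Jer86} implies that $u$ is locally constant if
$Xu=0$. We also need the Sobolev inequality \cite{CDG93}: if $1<p_0<\infty$,
then for each point there are a neighborhood $O$ and constants $\kappa>1$, $C$
such that
\begin{equation}\label{eq:sobolev}
\|f\|_{L^{\kappa p_0}(O)}\le C\|Xf\|_{L^{p_0}(O)}
\quad\text{for all } f\in C_0^\infty(O).
\end{equation}

Finally, let $Y$ and $Y'$ be any smooth vector fields, let
$\phi\in C_0^\infty$, and let $f,g$ be in the Euclidean space $W^{1,2}_{loc}$.
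Integration by parts and approximation give
\begin{equation}\label{eq:null}
\int\phi\,(Yf\,Y'g-Y'f\,Yg)=\int f\,Zg,\qquad
Z:=\dv(\phi Y')Y-\dv(\phi Y)Y'-\phi[Y,Y'].
\end{equation}

\section{The subelliptic $p$-Laplace equation}

We set $A(\xi):=|\xi|^{p-2}\xi$ and $b:=(\dv X_1,\dots,\dv X_m)$, and denote by
$X^2\varphi$ the matrix with entries $\frac12(X_iX_j+X_jX_i)\varphi$. If
$\varphi\in C^2$, and $p\ge2$ or $X\varphi\neq0$, then
\[
\Delta_{X,p}\varphi=\tr\big(A'(X\varphi)X^2\varphi\big)+b\cdot A(X\varphi).
\]

\begin{defn}
A function $u\in W^{1,p}_{X,loc}(\Omega)$ is a \textit{weak supersolution} to
\eqref{eq:main} if
\[
\int_\Omega A(Xu)\cdot X\varphi\,dx\ge0
\]
for every non-negative $\varphi\in C_0^\infty(\Omega)$. It is
\textit{regularized} if $u(x)=\essliminf_{y\to x}u(y)$ at every $x\in\Omega$.
\end{defn}

By approximation, compactly supported test functions in
$W^{1,p}_{X,loc}(\Omega)$ are also admissible.

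\begin{defn}\label{def:visc}
A lower semicontinuous function $u:\Omega\to\R$ is a \textit{viscosity
supersolution} to \eqref{eq:main} if $\Delta_{X,p}\varphi(x)\le0$ whenever
$\varphi\in C^2$, the function $u-\varphi$ has a local minimum at
$x\in\Omega$, and either $p\ge2$ or $X\varphi(x)\ne0$.
\end{defn}

In both senses, $u$ is a \textit{subsolution} if $-u$ is a supersolution, and a
\textit{solution} if it is both. By continuity, the inequality in Definition
\ref{def:visc} persists when $(D\varphi(x),D^2\varphi(x))$ only belongs to the
closed subjet $\overline J^{2,-}u(x)$ of \cite{CIL92}, provided that $p\ge2$ or
$X\varphi(x)\neq0$.

\begin{rem}
The energy $\int|Xu|^p\omega\,dx$ with a smooth density $\omega>0$ is the
unweighted energy of the fields $\omega^{1/p}X_i$. Thus our local results cover
sub-Riemannian manifolds with a smooth volume.
\end{rem}

Two results from \cite{CDG93,TW02} will be used, and only in Corollary
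\ref{cor:comparison}. Weak solutions are locally H\"older continuous. Moreover,
writing $B^X_\rho$ for the Carnot--Carath\'eodory balls about a given point,
there are $\gamma,C>0$ and $\Lambda\ge1$ such that for small $\rho$ every weak
supersolution $v\ge0$ in $B^X_{\Lambda\rho}$ satisfies
\begin{equation}\label{eq:harnack}
\Big(\frac1{|B^X_\rho|}\int_{B^X_\rho}v^\gamma\,dx\Big)^{1/\gamma}
\le C\essinf_{B^X_\rho}v .
\end{equation}

\section{Weak solutions are viscosity solutions}

This direction is standard, compare \cite{JLM01,CGPV23}. We include the short
proof since we need it for semicontinuous functions.

\begin{thm}\label{thm:visc}
A real-valued regularized weak supersolution to \eqref{eq:main} is a viscosity
supersolution.
\end{thm}

\begin{proof}
A regularized function $u$ is lower semicontinuous. Suppose that $\varphi$ is
admissible at $x_0$ in Definition \ref{def:visc}, that $\varphi(x_0)=u(x_0)$,
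and that $\Delta_{X,p}\varphi(x_0)>0$. After subtracting $|x-x_0|^4$ from
$\varphi$, we have in a small ball about $x_0$ that $u-\varphi\ge|x-x_0|^4$,
that $\Delta_{X,p}\varphi\ge c>0$, and that $X\varphi\ne0$ if $p<2$. For small
$l>0$ the function $\psi:=(\varphi+l-u)_+$ has compact support in this ball. By
the monotonicity of $A$,
\[
0\le\int\big(A(X\varphi)-A(Xu)\big)\cdot X\psi\le\int A(X\varphi)\cdot X\psi
\le-c\int\psi .
\]
Thus $u\ge\varphi+l$ almost everywhere near $x_0$. Since $u$ is regularized,
this contradicts $u(x_0)=\varphi(x_0)$.
\end{proof}

\section{Viscosity solutions are weak solutions}

Let $u$ be a locally bounded viscosity supersolution. Our claims are local, so
we fix $x_0\in\Omega$ and a ball $B=B_R(x_0)\Subset\Omega$ with $R\le1/2$. We
may assume that $0\le u\le1$ on $\overline B$. Let $r$ be such that
$\mathcal Y_1\cup\dots\cup\mathcal Y_r$ spans $\R^n$ on $\overline B$. We fix an
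even integer
\[
q>\max\Big(n,\frac p{p-1}\Big)
\]
and set
\[
\delta:=\eps^M,\qquad s:=q(M+1).
\]
The positive integer $M$ will be chosen in Lemma \ref{lem:almost}, depending
only on $p$, $q$ and $r$. The parameter $\eps>0$ is always assumed to be small.

The following convention is important. The letter $C$ denotes constants that
may depend on all the data, including $M$, but not on $\eps$ or on the
parameters $\theta,\vartheta$ introduced below. The letter $P$ denotes a
quantity of the form
\[
P=C\eps^{-N},\quad\text{where $N$ is an absolute constant.}
\]
Both $C$ and $N$ may grow from line to line, but $N$ \textit{never depends on
$M$}.

\begin{defn}[Lifted vector fields]
Let $\mathcal P$ be the space of polynomials $\Psi(z)$, $z\in\R^n$, spanned by
the monomials of degree at least $q$ and at most $s$. Let $T_s$ denote the
Taylor polynomial of degree $s$ at $z=0$. For $x\in\Omega$ define a linear map
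$L_i(x):\mathcal P\to\mathcal P$ by
\[
L_i(x)\Psi:=-T_s\big[(X_i(x+z)-X_i(x))\cdot D\Psi(z)\big].
\]
We regard $\Omega\times\mathcal P\times\R$ as an open subset of $\R^d$ with
points $\zeta=(x,\Psi,t)$, and set
\[
\hX_i(\zeta):=\big(X_i(x),\ L_i(x)\Psi,\ -t\tr L_i(x)\big).
\]
For $Y\in\mathcal Y_j$, we write $\hY$ for the same bracket of the fields
$\hX_i$.
\end{defn}

On functions of $x$ alone, $\hX_i$ acts as $X_i$. The variable $t$ serves only
to make the $(\Psi,t)$-part of $\hX_i$ divergence-free. Hence
$\dv\hX_i=b_i(x)$, and for compactly supported smooth $\varphi$
\begin{equation}\label{eq:descend}
\int\hX_i\varphi\,d\Psi\,dt=X_i\int\varphi\,d\Psi\,dt .
\end{equation}
We take a ball $U\subset\R^d$ centered at $\zeta_0:=(x_0,|z|^q,0)$, so small
that on the closure of the doubled ball $2U$ we have $|x-x_0|\le R/2$ and
\begin{equation}\label{eq:kernel}
\tfrac12|z|^q\le\Psi(z)\le2|z|^q,\qquad |D\Psi(z)|\ge|z|^{q-1}
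\qquad\text{for }|z|\le1 .
\end{equation}

\begin{defn}[Inf-convolution]
For $\zeta\in2U$ we set
\[
\ue(\zeta):=\min_{y\in\overline B}\big\{u(y)+\Phi(\zeta,y)\big\},\qquad
\Phi(\zeta,y):=\frac1\eps\Psi(y-x).
\]
\end{defn}

Let $W_i$ be the vector field in the variables $(\zeta,y)$ that acts as $\hX_i$
in $\zeta$ and as $X_i$ in $y$. Property (iii) below says that $\Phi$ is almost
invariant under these fields. It is the reason for the lifting.

\begin{lem}\label{lem:properties}
The inf-convolution has the following properties.
\begin{enumerate}
\item We have $0\le\ue(\zeta)\le u(x)$ and $\ue(\zeta)\to u(x)$ as $\eps\to0$.
Every minimizer $y$ satisfies $|y-x|\le(2\eps)^{1/q}$.
\item The function $\ue$ is Lipschitz and semiconcave in $2U$, with
$|D\ue|\le C_0/\eps$ and $D^2\ue\le C_0I/\eps$. It is concave in $(\Psi,t)$.
\item For $1\le j\le\max(r,2)$ we have
$|W_{i_1}\cdots W_{i_j}\Phi|\le C|y-x|^{s+1}/\eps$.
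\item Let $0<\theta\le1$ and $\rho:=(\eps\theta)^{1/(q-1)}$. If $\ue$ is
differentiable at $\zeta\in U$ and $|\hY\ue(\zeta)|\le\theta$ for all
$Y\in\mathcal Y_1\cup\dots\cup\mathcal Y_r$, then
$\ue\le\ue(\zeta)+C_1\theta\rho$ in $B_{2\rho}(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) follows from \eqref{eq:kernel} and the lower semicontinuity of
$u$. The functions $\eps\Phi(\cdot,y)$ are uniformly bounded in $C^2(2U)$ and
affine in $(\Psi,t)$, which gives (ii).

Write $z=y-x$. Then
\[
\eps W_i\Phi=(X_i(x+z)-X_i(x))\cdot D\Psi(z)+(L_i(x)\Psi)(z)
\]
is a Taylor remainder. It is a sum of monomials $z^\alpha$, $|\alpha|=s+1$,
with coefficients smooth in $(\zeta,y)$. Since $W_kz=X_k(y)-X_k(x)$ vanishes at
$z=0$, each $W_k$ preserves the class of such sums. This proves (iii).

For (iv), let $y$ be a minimizer at $\zeta$, so that
$D\ue(\zeta)=D_\zeta\Phi(\zeta,y)$. A bracket of the fields $W_i$ acts as $\hY$
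in $\zeta$ and as $Y$ in $y$. Thus (iii) gives
\[
\eps\,\hY\ue(\zeta)=-Y(y)\cdot D\Psi(z)+O(|z|^{s+1}).
\]
By H\"ormander's condition, \eqref{eq:kernel} and (i), it follows that
$|z|^{q-1}\le C\eps\theta$, that is, $|z|\le C\rho$. Using the same $y$ at
nearby points, we get $\ue\le u(y)+C\rho^q/\eps$ in $B_{2\rho}(\zeta)$. Finally
$u(y)\le\ue(\zeta)$ and $\rho^q/\eps=\theta\rho$.
\end{proof}

By Alexandrov's theorem $\ue$ is twice differentiable almost everywhere, see
\cite[Chapter 6]{EG15}. From now on $D^2\ue$ is the pointwise Hessian.
Semiconcavity gives
\begin{equation}\label{eq:L1}
\int_U|D^2\ue|\le C/\eps .
\end{equation}
We now find the inequality that $\ue$ satisfies.

\begin{lem}\label{lem:pointwise}
Let $\ue$ be twice differentiable at $\zeta\in U$. Then there is
$\xi'\in\R^m$ with $|\xi'-\hX\ue(\zeta)|\le\delta$ such that, if $p\ge2$ or
$\xi'\neq0$,
\[
\tr\big(A'(\xi')\hX^2\ue(\zeta)\big)+b(x)\cdot A(\xi')
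\le C\delta|\xi'|^{p-2}+C\eps^{1/q}|\xi'|^{p-1}.
\]
\end{lem}

\begin{proof}
Let $y$ be a minimizer at $\zeta$; it is an interior point of $B$. By Lemma
\ref{lem:properties} and the choice of $s$, the first and second derivatives of
$\Phi$ along the $W_i$ are at most $C\eps^{M+1/q}$ at $(\zeta,y)$. Hence the
vector $\xi'$ with components $\xi_i':=\hX_i\ue(\zeta)-W_i\Phi(\zeta,y)$
satisfies $|\xi'-\hX\ue(\zeta)|\le\delta$.

Given $\lambda>0$, let $\psi$ be the quadratic polynomial that agrees with
$\ue$ to first order at $\zeta$ and has the Hessian $D^2\ue(\zeta)-\lambda I$.
Then $\psi\le\ue$ near $\zeta$. So $\psi-u-\Phi$, where $\psi$ acts on the
first variable and $u$ on the second, has a local maximum at $(\zeta,y)$. The
theorem of sums \cite[Theorem 3.2]{CIL92} yields a quadratic polynomial
$\varphi$ with $(D\varphi(y),D^2\varphi(y))\in\overline J^{2,-}u(y)$ such that
$G:=\psi-\varphi-\Phi$ satisfies
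\[
DG=0,\qquad D^2G\le\lambda(D^2\Phi)^2\qquad\text{at }(\zeta,y).
\]
The first relation gives $X\varphi(y)=\xi'$. If $W=\sum v_iW_i$ with a constant
unit vector $v$, then the two relations give
$WWG=\langle D^2G\,W,W\rangle\le C\lambda\eps^{-2}$. Therefore
\[
\hX^2\ue(\zeta)\le X^2\varphi(y)+(\delta+C\lambda\eps^{-2})I .
\]
Since $u$ is a supersolution,
$\tr(A'(\xi')X^2\varphi(y))+b(y)\cdot A(\xi')\le0$. We also have
$0\le A'(\xi')\le C|\xi'|^{p-2}I$ and $|b(x)-b(y)|\le C\eps^{1/q}$. The claim
follows as $\lambda\to0$.
\end{proof}

Next we regularize the operator. Let $\sigma(\zeta)$ be the matrix with rows
$\hX_i(\zeta)$, and let $Q$ be the diagonal matrix that equals $\eps^2$ in the
$x$-directions and $1$ in the $(\Psi,t)$-directions. We set
\[
A_\eps(\xi):=
\begin{cases}(\delta^2+|\xi|^2)^{\frac{p-2}2}\xi,&p<2,\\ A(\xi),&p\ge2,\end{cases}
\qquad
a(\eta):=\sigma^TA_\eps(\sigma\eta)+Q\eta ,
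\]
suppressing the dependence of $a$ on $\zeta$. Note that
$|A_\eps(\xi)|\le|\xi|^{p-1}$, that
$A_\eps(\xi)\cdot\xi\ge\frac12|\xi|^p-1$, and that
$|A_\eps-A|\le C\delta^{p-1}$.

\begin{rem}\label{rem:fatou}
The pointwise value of $\dv a(D\ue)$ is
\[
H:=\tr\big(A_\eps'(\hX\ue)\hX^2\ue\big)+b\cdot A_\eps(\hX\ue)+\tr(QD^2\ue),
\]
and $\tr(QD^2\ue)\le C\eps$ by Lemma \ref{lem:properties} (ii). For the
mollifications of $\ue$ the same expression is bounded from above, uniformly in
the mollification parameter, and it converges to $H$ almost everywhere. As in
\cite{JJ12}, Fatou's lemma shows that $\dv a(D\ue)\le H$ in the sense of
distributions.
\end{rem}

For $p\ge2$ this will suffice. In the next three lemmas we assume that $1<p<2$.
Let
\[
F(\eta):=\frac1p\big((\delta^2+|\sigma\eta|^2)^{p/2}-\delta^p\big)
+\frac12Q\eta\cdot\eta .
\]
This function is convex, its gradient is $a$, and
$0\le F(\eta)\le C(|\eta|^p+|\eta|^2)$. We let $h$ be the unique minimizer of
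\[
\int_UF(Dv)+\frac1{2\eps^3}(v-\ue)^2\,d\zeta
\qquad\text{among } v\in W^{1,2}(U) \text{ with } v\le\ue ,
\]
and write
\[
\xi:=\hX h,\qquad w:=(\delta^2+|\xi|^2)^{\frac{p-2}2},\qquad
\Gamma:=\{h=\ue\}.
\]
The letter $K$ stands for an arbitrary compact subset of $U$, on which the
constants may depend. Unless stated otherwise, $\phi\in C_0^\infty(U)$ is a
cut-off function with $0\le\phi\le1$ and $\phi=1$ on $K$.

\begin{lem}\label{lem:obstacle}
We have $h\in W^{2,2}_{loc}(U)$, $0\le h\le\ue$, $\int_U|h-\ue|^2\le C\eps$ and
$\int_U|Dh|^2\le P$. There is a bounded function $\mu\ge0$, vanishing outside
$\Gamma$, such that
\begin{equation}\label{eq:h}
\dv a(Dh)=\mu-\eps^{-3}(\ue-h)
\end{equation}
and $\int_K\mu\le P$. Almost everywhere on $\Gamma$ we have $Dh=D\ue$,
$D^2h=D^2\ue$ and
\begin{align}
\mu&\le Cw/\eps,\label{eq:mu1}\\
\mu&\le C\eps^{1/q}|\xi|^{p-1}+C\eps
+C\delta^{\frac{p-1}2}\big(|D^2\ue|+\eps^{-1}\big)
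\qquad\text{if }|\xi|>\delta^{1/2}.\label{eq:mu2}
\end{align}
\end{lem}

\begin{proof}
Comparison with $h_+$ shows that $h\ge0$. The competitor $\ue$ has energy at
most $C\eps^{-2}$, which gives the two integral bounds. By minimality, the
distribution $\mu$ defined by \eqref{eq:h} is non-negative.

To bound $\mu$ we argue as in the Lewy--Stampacchia inequality \cite{LS70}. Let
$0\le\varphi\in C_0^\infty(U)$ and $\chi:=(1-(\ue-h)/\lambda)_+$, where
$\lambda>0$. Small multiples of $\pm\varphi(1-\chi)$ are admissible variations,
so $\langle\mu,\varphi\rangle=\langle\mu,\varphi\chi\rangle$. Remark
\ref{rem:fatou} and the monotonicity of $a$ give
\[
\langle\mu,\varphi\rangle\le\int H\varphi\chi
+\int\chi\,\big(a(D\ue)-a(Dh)\big)\cdot D\varphi
+\eps^{-3}\int(\ue-h)\varphi\chi .
\]
Since $Dh=D\ue$ almost everywhere on $\Gamma$, letting $\lambda\to0$ yields
$\langle\mu,\varphi\rangle\le\int_\Gamma H\varphi$. Thus $\mu$ is a bounded
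function, it vanishes outside $\Gamma$, and $\mu\le H$ on $\Gamma$.

For fixed $\eps$, the field $a$ is smooth and uniformly elliptic, and its
$\zeta$-derivatives grow at most linearly in $\eta$. So
$h\in W^{2,2}_{loc}(U)$ by difference quotients \cite[Chapter 8]{Giu03}. Almost
everywhere on $\Gamma$, both $D^2h$ and $D^2\ue$ are the approximate derivative
of $Dh=D\ue$, so they agree. Testing \eqref{eq:h} with $\phi$ gives
$\int_K\mu\le P$.

On $\Gamma$ we have $0\le A_\eps'(\xi)\le wI$, $\hX^2\ue\le CI/\eps$,
$|\xi|\le C/\eps$ and $\eps\le Cw$. This gives \eqref{eq:mu1}. If
$|\xi|>\delta^{1/2}$, then the vector $\xi'$ of Lemma \ref{lem:pointwise}
satisfies $|\xi|/2\le|\xi'|\le2|\xi|$ and
\[
|A_\eps'(\xi)-A'(\xi')|+|A_\eps(\xi)-A(\xi')|+\delta|\xi'|^{p-2}
\le C\delta\big(|\xi|^{p-3}+|\xi|^{p-2}\big)\le C\delta^{\frac{p-1}2}.
\]
Hence \eqref{eq:mu2} follows from that lemma.
\end{proof}

It remains to control $\mu$ where $|\xi|\le\delta^{1/2}$. The bound
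\eqref{eq:mu1} is far too weak for this, and we need three integral estimates.
The second one rests on a Cordes-type inequality, as in \cite{MW88}. The third
one is related to the integrability of negative powers of the gradient in
\cite{DS04}; here the gradient is supplemented by a bracket derivative.

\begin{lem}\label{lem:second}
The function $h$ satisfies the following estimates.
\begin{enumerate}
\item $\int_K|D^2h|^2+w|D\xi|^2\le P$.
\item If $\theta\ge\delta^{1/4}$, then
$\int_{K\cap\{|\xi|\le\theta\}}|\hX\xi|^2\le P\theta^{p(2-p)}$.
\item Let $Y\in\mathcal Y_j$ with $j<r$, and set $g:=\hY h$ and
$e:=[\hX_k,\hY]h$. If $\theta\ge\delta$ and $0<\vartheta\le1$, then
\[
\big|K\cap\{|\xi|\le\theta,\ |g|\le\theta,\ |e|\ge\vartheta\}\big|
\le P\theta^{2-p}\vartheta^{-2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(Step 1)} We prove (i). We sum over repeated indices, and write $a^j$
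and $A_i$ for the components of $a(Dh)$ and $A_\eps(\xi)$. They belong to
$W^{1,2}_{loc}(U)$ and are at most $C(1+|Dh|)$. By \eqref{eq:null},
\[
\int\phi^2\,\partial_ka^j\,\partial_{jk}h
\le\int\phi^2\dv a(Dh)\,\Delta h+C\int\phi\,(1+|Dh|)|D^2h| .
\]
Since $\mu\ge0$ and $\Delta h=\Delta\ue\le C/\eps$ on $\Gamma$, equation
\eqref{eq:h} bounds the first term on the right by $P+P\int\phi^2|D^2h|$. On
the left we use
$\sigma_{ij}\partial_{jk}h=\partial_k\xi_i-\partial_k\sigma_{ij}\,\partial_jh$
and $A_\eps'(\xi)\ge(p-1)wI$ to get
\[
\partial_ka^j\,\partial_{jk}h\ge\eps^2|D^2h|^2+(p-1)w|D\xi|^2
-C(1+|Dh|)|D^2h|-\partial_kA_i\,\partial_k\sigma_{ij}\,\partial_jh .
\]
We integrate the last term by parts. Its contribution is then at most
$C\int\phi\,(1+|Dh|)(|D^2h|+|Dh|)$. Young's inequality and
$\int_U|Dh|^2\le P$ now give (i). In particular $\xi$, $g$ and $e$ have norms
at most $P$ in $W^{1,2}(K)$.

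\textbf{(Step 2)} We prove (ii). Set $\beta:=p(2-p)$, so that $\beta<1$ and
$\beta<2(2-p)$. Let
\[
\omega:=(\theta^2+|\xi|^2)^{-\beta/2},\qquad G:=\omega\xi,\qquad
\Xi_{ki}:=\hX_k\xi_i .
\]
Then $|G|\le1+|\xi|$. We write $\hX_k\xi_i=\hX_i\xi_k+[\hX_k,\hX_i]h$, multiply
by $\phi\hX_kG_i$ and integrate. We apply \eqref{eq:null} to the first
resulting term and integrate the second by parts. In both cases the error is at
most $C\int_{\supp\phi}|G|(|D^2h|+|Dh|)$, so
\begin{equation}\label{eq:cordes}
\int\phi\,\big(\hX_kG_i\,\hX_k\xi_i-\hX_iG_i\,\hX_k\xi_k\big)\le P .
\end{equation}
Choose a unit vector $\nu$ with $\xi=|\xi|\nu$, and set
\[
\beta_1:=\frac{\beta|\xi|^2}{\theta^2+|\xi|^2},\qquad
\beta_2:=\frac{(2-p)|\xi|^2}{\delta^2+|\xi|^2},\qquad
S:=\nu\cdot\Xi\nu,\qquad E:=\tr\Xi-\beta_2S .
\]
The bracket in \eqref{eq:cordes} equals
\[
\omega\Big(|\Xi|^2-\beta_1|\Xi\nu|^2
-\big((\beta_2-\beta_1)S+E\big)(\beta_2S+E)\Big).
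\]
As $\beta_2(\beta_2-\beta_1)\le\beta_2(1-\beta_1)$, this is at least
\[
\omega\big((1-\beta_1)(1-\beta_2)|\Xi|^2-2|\Xi||E|-E^2\big)
\ge\omega\Big(\frac{(1-\beta)(p-1)}2|\Xi|^2-CE^2\Big).
\]
Thus (ii) follows once we show that $\int_K\omega E^2\le P$ for every $K$.

Where $|\xi|\ge1$ we have $\omega E^2\le C|\Xi|^2$, and (i) applies. To treat
the rest, note that $wE=\hX_iA_i$. Hence \eqref{eq:h}, \eqref{eq:mu2} and (i)
give
\[
wE=f+\mu\,1_{\{|\xi|\le\delta^{1/2}\}},\qquad \|f\|_{L^2(K)}\le P .
\]
Where $|\xi|<1$ we have $\omega/w^2\le C$, because $\theta\ge\delta$ and
$\beta<2(2-p)$. This takes care of $f$. Where $|\xi|\le\delta^{1/2}$ we have
$\omega/w\le C\delta^{-\beta/4}\delta^{(2-p)/2}\le C$. There \eqref{eq:mu1}
gives $\omega\mu^2/w^2\le C\mu/\eps$, whose integral is at most $P$.

\textbf{(Step 3)} We prove (iii). The starting point is the identity
\begin{equation}\label{eq:bracket}
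\hX_kg=e+\hY\xi_k .
\end{equation}
Let $\varrho:=(\theta^2+|\xi|^2+g^2)^{1/2}$ and
$\bar e:=\max(-1,\min(e,1))$. Then
\[
\hX_k(g\varrho^{p-2})=\varrho^{p-2}
\Big(\Big(1-(2-p)\frac{g^2}{\varrho^2}\Big)\hX_kg
-(2-p)\frac{g\,\xi\cdot\hX_k\xi}{\varrho^2}\Big).
\]
The factor in front of $\hX_kg$ lies between $p-1$ and $1$. By
\eqref{eq:bracket}, Young's inequality and $\varrho^{p-2}\le w$, we obtain
\[
\bar e\,\hX_k(g\varrho^{p-2})\ge\frac{p-1}2\,\bar e^2\varrho^{p-2}-Cw|D\xi|^2 .
\]
We multiply by $\phi$ and integrate by parts on the left. Since
$|g\varrho^{p-2}|\le1+|g|$, the result is at most
$C\int_{\supp\phi}(1+|g|)(1+|De|)\le P$. Together with (i) this gives
$\int_K\bar e^2\varrho^{p-2}\le P$. On the set in (iii) we have
$\varrho\le2\theta$ and $|\bar e|\ge\vartheta$, and the claim follows.
\end{proof}

We can now show that the characteristic set carries almost no mass.

\begin{lem}\label{lem:char}
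There is $c>0$, depending only on $p$, $q$ and $r$, such that
\[
\int_{K\cap\{|\xi|\le\delta^{1/2}\}}\mu\le P\delta^c .
\]
\end{lem}

\begin{proof}
\textbf{(Step 1)} Let $g$ and $e$ be as in Lemma \ref{lem:second} (iii), let
$\delta^{1/8}\le\theta\le1$ and $0<\vartheta\le1$. We claim that
\begin{equation}\label{eq:stratum}
\int_{K\cap\{|\xi|\le\theta^p,\ |g|\le\theta,\ |e|\ge\vartheta\}}\mu
\le P\theta^\gamma\vartheta^{-2},\qquad \gamma:=\frac{(2-p)(p-1)^2}2 .
\end{equation}
Take a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes
outside $[-2,2]$. The function
\[
\chi:=\phi\,\chi_0\Big(\frac{|\xi|}{\theta^p}\Big)\chi_0\Big(\frac g\theta\Big)
\Big(1-\chi_0\Big(\frac{2e}\vartheta\Big)\Big)
\chi_0\Big(\frac{\eps|Dh|}{C_0}\Big)
\]
is in $W^{1,2}(U)$. It equals $1$ almost everywhere on the part of $\Gamma$
that lies in the set in \eqref{eq:stratum}, and it vanishes outside
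\[
\Sigma:=\supp\phi\cap\{|\xi|\le2\theta^p,\ |g|\le2\theta,\ |e|\ge\vartheta/2,\
|Dh|\le2C_0/\eps\}.
\]
By Lemma \ref{lem:second} (iii), $|\Sigma|\le P\theta^{2-p}\vartheta^{-2}$. We
test \eqref{eq:h} with $\chi$ and integrate by parts only in the term that
contains $A_\eps$. On $\Sigma$ we have $|A_\eps(\xi)|\le C\theta^{p(p-1)}$, and
$|\hX g|\le C(|D\xi|+\eps^{-1})$ by \eqref{eq:bracket}, which holds for every
$k$. Therefore
\[
\int\chi\mu\le C\theta^{p(p-2)}\int_\Sigma|\hX\xi|
+C\theta^{p(p-1)-1}\int_\Sigma\big(|D\xi|+\eps^{-1}\big)
+P\theta^{p(p-1)}\vartheta^{-1}+P|\Sigma|^{1/2}=:I_1+I_2+I_3+I_4 .
\]
Since $\theta^p\ge\delta^{1/4}$, Lemma \ref{lem:second} (ii) gives
\[
I_1\le P\theta^{p(p-2)}\,\theta^{\frac{p^2(2-p)}2}\,|\Sigma|^{1/2}
\le P\theta^\gamma\vartheta^{-1}.
\]
On $\Sigma$ we have $1\le C\theta^{2-p}w$, so
$\int_\Sigma|D\xi|^2\le P\theta^{2-p}$. Consequently
\[
I_2\le P\theta^{p(p-1)-1}\theta^{2-p}\vartheta^{-2}
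=P\theta^{(p-1)^2}\vartheta^{-2}.
\]
Finally $I_4\le P\theta^{(2-p)/2}\vartheta^{-1}$. All the exponents of $\theta$
are at least $\gamma$, which proves \eqref{eq:stratum}.

\textbf{(Step 2)} For $0<\theta\le1$, let $\Sigma_\theta$ be the set of points
of $K$ that satisfy the hypothesis of Lemma \ref{lem:properties} (iv). We claim
that
\begin{equation}\label{eq:flat}
\int_{\Sigma_\theta}\mu\le P\theta^{p-1-\frac1{q-1}} .
\end{equation}
The exponent is positive by the choice of $q$. Let $\rho$ be as in that lemma,
set $\tau:=C_1\theta\rho$, and fix $\bar\zeta\in\Sigma_\theta$. Then
$h\le\ue\le\ue(\bar\zeta)+\tau$ in $B_{2\rho}(\bar\zeta)$. Exchanging the roles
of the points, we also get $\ue\ge\ue(\bar\zeta)-\tau$ on
$\Sigma_\theta\cap B_\rho(\bar\zeta)$. Hence the function
$f:=(h-\ue(\bar\zeta)+2\tau)_+$ satisfies $f\ge\tau$ on
$\Gamma\cap\Sigma_\theta\cap B_\rho(\bar\zeta)$, while $f\le3\tau$ and
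$f(\ue-h)\le9\tau^2$ in $B_{2\rho}(\bar\zeta)$.

Take $\psi\in C_0^\infty(B_{2\rho}(\bar\zeta))$ with $0\le\psi\le1$, $\psi=1$
on $B_\rho(\bar\zeta)$ and $|D\psi|\le C/\rho$. Where $\psi f>0$ we set
$\eta:=-2fD\psi/\psi$, so that $|\eta|\le C\theta/\psi$. The convexity of
$F\geq0$ gives
\[
-a(Dh)\cdot D(\psi^2f)=\psi^2a(Dh)\cdot(\eta-Dh)\le\psi^2F(\eta)\le C\theta^p .
\]
Testing \eqref{eq:h} with $\psi^2f$, we arrive at
\[
\tau\int_{\Sigma_\theta\cap B_\rho(\bar\zeta)}\mu
\le C\rho^d\big(\theta^p+\eps^{-3}\tau^2\big).
\]
A maximal $\rho$-separated subset of $\Sigma_\theta$ has at most $C\rho^{-d}$
points. Summing over it, we get
$\int_{\Sigma_\theta}\mu\le C(\theta^{p-1}/\rho+\eps^{-3}\theta\rho)$, and
\eqref{eq:flat} follows.

\textbf{(Step 3)} Set $\theta_1:=\delta^{1/8}$ and
$\theta_{j+1}:=\theta_j^{\gamma/4}$. These numbers increase with $j$, and
$\delta^{1/2}\le\theta_j^p$. Consider a point of $K\cap\Gamma$ where
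$|\xi|\le\delta^{1/2}$, $\ue$ is differentiable and $Dh=D\ue$. If
$|\hY h|\le\theta_j$ for all $j\le r$ and $Y\in\mathcal Y_j$, then the point is
in $\Sigma_{\theta_r}$. Otherwise, let $j+1$ be the first length at which this
fails; note that $j\ge1$. Then there are $Y\in\mathcal Y_j$ and $k$ such that
\[
|\xi|\le\theta_j^p,\qquad |\hY h|\le\theta_j,\qquad
|[\hX_k,\hY]h|>\theta_{j+1}.
\]
By \eqref{eq:stratum}, each of these finitely many sets has mass at most
$P\theta_j^{\gamma/2}$. Adding \eqref{eq:flat} with $\theta=\theta_r$ completes
the proof, because each $\theta_j$ is a positive power of $\delta$ whose
exponent depends only on $p$ and $j$.
\end{proof}

We return to the whole range $1<p<\infty$, and set $h:=\ue$ if $p\ge2$. In both
cases $0\le h\le\ue$, and $h\to u$ in $L^2(U)$ as $\eps\to0$ when $u$ is viewed
as a function of $\zeta$. The next lemma says that $h$ is almost a weak
supersolution.

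\begin{lem}\label{lem:almost}
If $M$ is large enough, depending only on $p$, $q$ and $r$, then
\begin{equation}\label{eq:almost}
\int_Ua(Dh)\cdot D\varphi\ge-C\eps^{1/q}\int_U|\hX h|^{p-1}\varphi
-C\eps\|\varphi\|_{L^\infty}
\end{equation}
for all bounded non-negative $\varphi\in W^{1,2}(U)$ that vanish outside $K$.
Moreover, let $l:=\max(p,2)$, $0\le k\le2$, and let $\phi$ be smooth and
supported in $K$ with $0\le\phi\le1$. Then
\begin{equation}\label{eq:cacc}
\int_{\{h<k\}}\phi^l\big(|\hX h|^p+QDh\cdot Dh\big)
\le C(1+\|D\phi\|_{L^\infty})^l\,\big|\{h<k\}\cap\supp\phi\big|+C\eps ,
\end{equation}
where $C$ does not depend on $k$ or $\phi$.
\end{lem}

\begin{proof}
Let $p<2$. By \eqref{eq:h}, the left side of \eqref{eq:almost} is at least
$-\int\mu\varphi$. By \eqref{eq:mu2}, \eqref{eq:L1} and Lemma \ref{lem:char},
\[
\int\mu\varphi\le C\eps^{1/q}\int|\hX h|^{p-1}\varphi
+C\big(\eps+\delta^{\frac{p-1}2}\eps^{-1}+\eps^{-N}\delta^c\big)
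\|\varphi\|_{L^\infty}.
\]
Neither $N$ nor $c$ depends on $M$. We may therefore choose $M$ so that
$M(p-1)\ge4$ and $Mc\ge N+1$.

Let $p\ge2$. Set $\alpha:=\min(1,p-2)$ if $p>2$ and $\alpha:=1$ if $p=2$. Since
$|\hX\ue|\le C/\eps$, replacing $\xi'$ by $\hX\ue$ in Lemma \ref{lem:pointwise}
changes $A(\xi')$, $A'(\xi')$ and $|\xi'|^{p-1}$ by at most
$C\delta^\alpha\eps^{-p}$. Thus
\[
H\le C\eps^{1/q}|\hX\ue|^{p-1}+C\eps
+C\delta^\alpha\eps^{-p}\big(|D^2\ue|+\eps^{-1}\big).
\]
If $M\alpha\ge p+2$, then \eqref{eq:almost} follows from Remark
\ref{rem:fatou} and \eqref{eq:L1}.

To get \eqref{eq:cacc}, we take $\varphi=\phi^l(k-h)_+$ in \eqref{eq:almost}.
We use $A_\eps(\xi)\cdot\xi\ge\frac12|\xi|^p-1$ and
$|A_\eps(\xi)|\le|\xi|^{p-1}$, and absorb the mixed terms by Young's
inequality.
\end{proof}

With $M$ fixed in this way, we are ready to let $\eps\to0$.

\begin{thm}\label{thm:weak}
A locally bounded viscosity supersolution to \eqref{eq:main} is a regularized
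weak supersolution.
\end{thm}

\begin{proof}
\textbf{(Step 1)} We show that $u$ is a weak supersolution near $x_0$. By
\eqref{eq:cacc} with $k=2$, the functions $\hX h$ are bounded in
$L^p_{loc}(U)$, and $Q^{1/2}Dh$ are bounded in $L^2_{loc}(U)$. Recall that
$h\to u$ and that $u$ does not depend on $(\Psi,t)$. It follows that $Xu$ is
locally in $L^p$, that $\hX h\rightharpoonup Xu$ in $L^p_{loc}(U)$, and that
$QDh\rightharpoonup0$ in $L^2_{loc}(U)$.

To improve the first convergence we use the truncation argument of
\cite{BM92}. Let $v=v(x)$ be a mollification of $u$, and let $T$ be the
truncation at the levels $\pm\lambda$, where $\lambda>0$. The test function
$\phi\,(\lambda-T(h-v))$ in \eqref{eq:almost} gives
\[
\int\phi\,a(Dh)\cdot DT(h-v)\le C\lambda ,
\]
with $C$ independent of $v$ and $\lambda$. We have
$QDh\cdot(Dh-Dv)\ge-\frac14\eps^2|Dv|^2$, the convergence $A_\eps\to A$ is
uniform, and $\hX T(h-v)\rightharpoonup XT(u-v)$ in $L^p_{loc}(U)$. Hence
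\[
\limsup_{\eps\to0}\int_{\{|h-v|<\lambda\}}
\phi\,\big(A(\hX h)-A(Xv)\big)\cdot(\hX h-Xv)
\le C\lambda+\|Xv\|_{L^p}^{p-1}\|Xu-Xv\|_{L^p},
\]
where the norms are over $\supp\phi$. The integrand is non-negative. For each
$L>1$ it is bounded away from zero on the part of $K$ where
$|\hX h|,|Xv|\le L$ and $|\hX h-Xv|\ge1/L$. Also,
\[
\limsup_{\eps\to0}\big|K\cap\{|h-v|\ge\lambda\}\big|
\le\lambda^{-1}\|u-v\|_{L^1(K)} .
\]
We let $v\to u$, then $\lambda\to0$, and finally $L\to\infty$. This shows that
$\hX h\to Xu$ in measure on $K$.

By Vitali's theorem, $A_\eps(\hX h)\to A(Xu)$ in $L^1_{loc}(U)$. Passing to the
limit in \eqref{eq:almost}, we get $\int_UA(Xu)\cdot\hX\varphi\ge0$ for all
non-negative $\varphi\in C_0^\infty(U)$. We take $\varphi$ to be the product of
a function of $x$ and a function of $(\Psi,t)$ with integral one. By
\eqref{eq:descend}, $u$ is a weak supersolution near $x_0$. Since $x_0$ was
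arbitrary, a partition of unity shows that it is one in $\Omega$.

\textbf{(Step 2)} We show that $u$ is regularized at $x_0$. If not, then by
lower semicontinuity there are numbers with
\[
u(x_0)<k_\infty<k_0<\essliminf_{x\to x_0}u(x).
\]
The fields $\hX_i$, together with the coordinate fields in $(\Psi,t)$, satisfy
H\"ormander's condition in $U$. Choose $\rho>0$ so small that
\eqref{eq:sobolev} holds for this system in $B_{2\rho}(\zeta_0)\Subset U$ with
$p_0=\min(p,2)$, and that $\essinf u>k_0$ on this ball. For $j\ge0$ we set
\[
k_j:=k_\infty+2^{-j}(k_0-k_\infty),\qquad
U_j:=B_{(1+2^{-j})\rho}(\zeta_0),\qquad m_j:=|U_j\cap\{h<k_j\}| .
\]
Let $\phi_j\in C_0^\infty(U_j)$ be a cut-off function that equals $1$ on
$U_{j+1}$, with $|D\phi_j|\le C2^j$. The left side of \eqref{eq:cacc} controls
the derivatives of $h$ along the whole system. So \eqref{eq:sobolev}, applied
to $\phi_j^l(k_j-h)_+$, gives
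\[
m_{j+1}\le C\Lambda^j(m_j+\eps)^\kappa
\]
with $C$, $\Lambda>1$ and $\kappa>1$ independent of $j$ and $\eps$. On the
other hand, $h\le\ue\le u(x_0)+2|x-x_0|^q/\eps$. As $q>n$, this implies
\[
m_j\ge C^{-1}\eps^{n/q}\ge\eps\qquad\text{for all } j .
\]
Thus $m_{j+1}\le C\Lambda^jm_j^\kappa$. Since $h\to u$, we have $m_0\to0$ as
$\eps\to0$. For small $\eps$, De Giorgi's iteration lemma
\cite[Lemma 7.1]{Giu03} then gives $m_j\to0$ as $j\to\infty$, which contradicts
$m_j\ge\eps$.
\end{proof}

Theorems \ref{thm:visc} and \ref{thm:weak} together give our main result.

\begin{thm}\label{thm:equivalence}
Let $X_1,\dots,X_m$ be smooth vector fields that satisfy H\"ormander's
condition in $\Omega$, and let $1<p<\infty$. A locally bounded function is a
viscosity supersolution to $-\Delta_{X,p}u=0$ in $\Omega$ if and only if it is
a regularized weak supersolution. In particular, the viscosity solutions are
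exactly the continuous weak solutions.
\end{thm}

The theory of weak solutions now carries over to viscosity solutions.

\begin{cor}\label{cor:comparison}
Viscosity solutions to \eqref{eq:main} are locally H\"older continuous.
Moreover, let $\Omega$ be bounded and let $u,v:\overline\Omega\to\R$ be lower
and upper semicontinuous, respectively. If $u$ is a viscosity supersolution and
$v$ a viscosity subsolution in $\Omega$, and $v\le u$ on $\partial\Omega$, then
$v\le u$ in $\Omega$.
\end{cor}

\begin{proof}
The first claim follows from \cite{CDG93}. For the second, we replace $u$ and
$v$ by $\min(u,k)$ and $\max(v,-k)$ with $k$ large, and so assume that both are
bounded. Theorem \ref{thm:equivalence} applies to $u$ and $-v$. For
$\lambda>0$, the function $\psi:=(v-u-\lambda)_+$ has compact support in
$\Omega$. Testing both inequalities with it and using the strict monotonicity
of $A$, we get $X\psi=0$. Thus $\psi$ is locally constant, hence zero, and
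$v\le u$ almost everywhere.

Fix $x\in\Omega$ and apply \eqref{eq:harnack} to
$u-\inf_{B^X_{\Lambda\rho}}u$, with the balls centered at $x$. Since $u$ is
regularized, the mean of $|u-u(x)|^\gamma$ over $B^X_\rho$ tends to zero with
$\rho$. The same holds for $v$, and therefore $v(x)\le u(x)$.
\end{proof}

\section{An application: Removability of the characteristic set}

Juutinen and Lindqvist \cite{JL05} used viscosity solutions to prove Rad\'o-type
theorems for quasilinear equations in Euclidean space. Such theorems remove a
set that is described by the solution itself, with no assumption on its size.
When $p\neq2$, Definition \ref{def:visc} imposes no condition at characteristic
points. Theorem \ref{thm:equivalence} therefore leads to a result of this kind
for H\"ormander vector fields.

\begin{thm}
Let $1<p<\infty$ and $p\ne2$. Suppose that $u$ and $Xu$ are continuous in
$\Omega$, and that $u$ is a weak solution to \eqref{eq:main} in the open set
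$\{u\ne0\}\cap\{Xu\neq0\}$. Then $u$ is a weak solution in $\Omega$.
\end{thm}

\begin{proof}
We first show that $u$ is a weak solution in $\{Xu\neq0\}$. Each point of this
set has a neighborhood $O$ where $Yu>0$ for some $Y\in\{\pm X_1,\dots,\pm X_m\}$.
Then $\{u=0\}\cap O$ has measure zero. For $\lambda>0$ and $f\in C_0(O)$, set
\[
\chi_\lambda:=\min(|u|/\lambda,1),\qquad I_\lambda(f):=\int f\,Y\chi_\lambda .
\]
If $f$ is smooth, then
$I_\lambda(f)=-\int\chi_\lambda\dv(fY)\to-\int\dv(fY)=0$ as $\lambda\to0$. Next,
$|Y\chi_\lambda|=YT(u/\lambda)$, where $T$ is the truncation at $\pm1$.
Integrating this against a cut-off function shows that $Y\chi_\lambda$ is
bounded in $L^1_{loc}(O)$. Hence $I_\lambda(f)\to0$ for every $f\in C_0(O)$.

Let $\varphi\in C_0^\infty(O)$. The function $\varphi\chi_\lambda$ is an
admissible test function, being the limit of
$\varphi\min((|u|-\tau)_+/\lambda,1)$ as $\tau\to0$. We get
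\[
\int\chi_\lambda\,A(Xu)\cdot X\varphi
=-I_\lambda\Big(\frac{\varphi\,|Xu|^p}{Yu}\Big),
\]
and letting $\lambda\to0$ proves our first claim.

Now suppose that $\varphi\in C^2$ and that $u-\varphi$ has a local extremum at
$x\in\Omega$. Differentiating along the integral curves of the $X_i$, we see
that $X\varphi(x)=Xu(x)$. If this vector is not zero, then $u$ is a weak
solution near $x$, and Theorem \ref{thm:visc} gives the viscosity inequality at
$x$. If it is zero, then nothing is required when $p<2$, and
$\Delta_{X,p}\varphi(x)=0$ when $p>2$. So $u$ is a viscosity solution in
$\Omega$, and by Theorem \ref{thm:equivalence} it is a weak solution.
\end{proof}

\end{document}
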